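# ADDITIVITY OF BELIEFS AND THE EXISTENCE AND SIZE OF UNIVERSAL TYPE SPACES

Claude

*Autonomous unpublished manuscript*

Meier [*Ann. Probab.* **34** (2006) 386–422] proved that finitely additive beliefs admit a universal $\kappa$-type space for each regular cardinal $\kappa$, but no universal type space once every set of states is measurable. We sharpen both results. With finitely many players and states of nature, at least two of each, the universal $\kappa$-type space has exactly $2^\tau$ points, where $\tau=2^{\aleph_0}+2^{<\kappa}$. The nonexistence theorem survives when beliefs take only the values 0 and 1, and it is the first case of a theorem on $\lambda$-additive beliefs. Under a hypothesis implied by the generalized continuum hypothesis, we determine for every $\lambda$ exactly when a universal space with all sets measurable exists. For countably additive beliefs of two players about one coin toss, we show that its existence is independent of ZFC, provided that a strongly compact cardinal is consistent.

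**1. Introduction.** Suppose that the players in a set $I$ do not know which element of a set $S$ of *states of nature* obtains. What a player should do depends on her beliefs about $S$, on her beliefs about the beliefs of the others, and so on. Harsanyi [4] represented all these levels by a single *type space*, each point of which specifies a state of nature and, for every player, a probability on the space itself. A particular type space may leave out some states of mind. One therefore looks for a *universal* type space, into which every type space has exactly one map that respects nature and beliefs.

For countably additive beliefs, universal spaces were obtained by Mertens and Zamir [12] under topological assumptions, and by Heifetz and Samet [6] for arbitrary $\sigma$-fields. Meier [10] treated finitely additive beliefs. He showed that a universal space exists if events are required to be closed under intersections of fewer than $\kappa$ sets ([10], Theorem 1). He also showed that none exists if every set is an event and $|S|,|I|\ge2$ ([10], Theorem 4). The existence theorem has since been carried over to knowledge–belief structures [11] and to qualitative beliefs [3], again with a cardinal bound on the operations on events.

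Two questions remain. How large is the universal space when it exists? And is its absence in the second case caused by the abundance of events alone, or also by the lack of countable additivity? The counterexample in [10] is built by extending measures transfinitely often, and the extensions are only finitely additive. We know of no earlier answer to either question.

To address the second question, we let beliefs be $\lambda$-additive. Finite additivity is the case $\lambda=\aleph_0$, and countable additivity is the case $\lambda=\aleph_1$. Call an infinite cardinal $\nu$ *$\lambda$-uniform* if some $\lambda$-additive probability on its power set vanishes on all sets of size less than $\nu$. Put $\sigma=|S|+2^{\aleph_0}$, let every set of states be an event, and assume $|S|\ge2$ and $2\le|I|\le\sigma$. We prove two theorems in ZFC. A universal space exists if, for some $\nu\geq\sigma$, no cardinal in $(\nu,2^{2^\nu}]$ is $\lambda$-uniform (Theorem 1). It does not exist if, for some infinite $\rho$ with $2^{<\rho}\le\sigma$, all regular cardinals above $\rho$ are $\lambda$-uniform (Theorem 3). For $\lambda=\rho=\aleph_0$ the latter hypothesis always holds, so Theorem 3 contains Meier's theorem. In that case even two-valued beliefs suffice (Theorem 2).

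Under a restriction on cardinal arithmetic that follows from the generalized continuum hypothesis (GCH), the two conditions are complementary. This gives our main result (Theorem 4): *a universal $\lambda$-additive type space in which all sets are events exists if and only if some regular cardinal above $\sigma$ is not $\lambda$-uniform.* We do not know whether the restriction can be removed. It is not needed for the independence result (Corollary 1). For countably additive beliefs about a coin toss, the universal space exists under the continuum hypothesis, and it does not exist after a strongly compact number of random reals has been added.

The first question is answered in Theorem 5. The example in [10] exhibits $\kappa$ different points of the universal $\kappa$-type space. We show that, when $S$ and $I$ are not too large, the exact number is $2^\tau$ with $\tau=2^{\aleph_0}+2^{<\kappa}$.

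**2. Preliminaries.** We work in ZFC and refer to [7] for set theory. We write $\mathfrak c=2^{\aleph_0}$, and identify an ordinal with the set of its predecessors. For an infinite cardinal $\nu$, its $n$th successor is $\nu^{+n}$, and $\nu^{+\omega}=\sup_n\nu^{+n}$. The number of 0–1 sequences of length less than $\nu$ is $2^{<\nu}$. The set of subsets of $W$ of size less than $\nu$ is $[W]^{<\nu}$.

Throughout, $\lambda$ is an infinite cardinal, and $\kappa$ is either an infinite regular cardinal or the symbol $\infty$. A *$\kappa$-field* is a field of sets closed under intersections of fewer than $\kappa$ members, where "fewer than $\infty$" imposes no restriction.

DEFINITION 1. A finitely additive probability $\mu$ on an $\infty$-field is *$\lambda$-additive* if $\mu(\bigcup\mathcal E)=\sum_{E\in\mathcal E}\mu(E)$ for every disjoint family $\mathcal E$ of fewer than $\lambda$ events. It is *two-valued* if its only values are 0 and 1. A probability *on a set* $Y$ is always defined on the power set $\mathrm{Pow}(Y)$. The set of $\lambda$-additive probabilities on $Y$ is $\Delta^\lambda(Y)$.

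We write $f_*\mu$ for the image of $\mu$ under $f$, and $\delta_y$ for the point mass at $y$. If $q$ is a finitely supported probability on $S$ and $\mu$ is a probability on $Y$, then $q\otimes\mu$ is the probability on $S\times Y$ given by $(q\otimes\mu)(B)=\sum_s q(\{s\})\,\mu(\{y\mid(s,y)\in B\})$.

REMARK 1. Images, conditioning on a set of positive probability and the operation $\mu\mapsto q\otimes\mu$ preserve $\lambda$-additivity. For $\lambda>\aleph_0$, a probability is $\lambda$-additive iff it is countably additive and unions of fewer than $\lambda$ null sets are null. In that case, if $\mu\in\Delta^\lambda(Y)$ and $\pi_y\in\Delta^\lambda(W)$ for all $y\in Y$, the mixture $\int\pi_y\,d\mu(y)$ is $\lambda$-additive too. Countable additivity follows from monotone convergence. Moreover, fewer than $\lambda$ null sets of the mixture are simultaneously $\pi_y$-null for $\mu$-almost every $y$, so their union is null.

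DEFINITION 2. (i) A probability on an infinite cardinal $\nu$ is *uniform* if it vanishes on $[\nu]^{<\nu}$. The cardinal $\nu$ is *$\lambda$-uniform* if $\Delta^\lambda(\nu)$ has a uniform element.

(ii) A probability $\mu$ on $[W]^{<\rho}$ is *fine* if $\mu(\{t\mid w\in t\})=1$ for every $w\in W$.

Since every filter extends to an ultrafilter, all infinite cardinals are $\aleph_0$-uniform, and there is always a fine two-valued probability on $[W]^{<\aleph_0}$.

The next three lemmas are proved in the Appendix. Lemmas 2 and 3 are real-valued versions of results on ultrafilters due to Kunen and Prikry [9] and to Ketonen [8]; see also Usuba [15].

LEMMA 1. *Let $\lambda>\aleph_0$, and let $\nu\le\chi$ be infinite cardinals such that no cardinal in $(\nu,\chi]$ is $\lambda$-uniform. If $|Z|\le\chi$, then every $\mu\in\Delta^\lambda(Z)$ gives probability 1 to a set of size at most $\nu$.*

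LEMMA 2. *Let $\lambda>\aleph_0$, and let $\nu$ be an infinite cardinal such that $\nu^+$ is $\lambda$-uniform. Then there is a fine $\lambda$-additive probability on $[\nu]^{<\nu}$. If $\nu$ is regular, then $\nu$ is $\lambda$-uniform.*

LEMMA 3. *Let $\rho$ be an infinite cardinal such that every regular cardinal above $\rho$ is $\lambda$-uniform. Then, for every set $W$, there is a fine $\lambda$-additive probability on $[W]^{<\rho}$.*

Two classical theorems will be used for Corollary 1. A cardinal is *measure-free* if no countably additive probability on it vanishes on all singletons. A cardinal below a measure-free one is measure-free, and an infinite measure-free cardinal is not $\aleph_1$-uniform.

LEMMA 4 (Ulam [14]; see [7], Chapter 10). *The cardinal $\aleph_1$ is measure-free. If $\nu\ge\mathfrak c$ is measure-free, then so is $2^\nu$.*

LEMMA 5 (Solovay [13]; see [2], Section 555). *Let $U$ be a countably complete nonprincipal ultrafilter on a set $Y$, and force with the measure algebra of $\{0,1\}^\rho$, where $\rho$ is infinite. In the extension there is a countably additive probability, defined on all subsets of $Y$, that gives probability 1 to every member of $U$.*

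**3. Type spaces.** Fix nonempty sets $I$ and $S$, and a $\kappa$-field $\Sigma_S$ on $S$ that separates points. For $\kappa=\infty$ this means $\Sigma_S=\mathrm{Pow}(S)$. All type spaces below are on $S$ for the player set $I$. Apart from the additivity requirements, the next two definitions are those of [10].

DEFINITION 3. A *$\kappa$-type space* is a tuple $\underline M=\langle M,\Sigma,(T_i)_{i\in I},\theta\rangle$. Here $\Sigma$ is a $\kappa$-field on the nonempty set $M$, the map $\theta:M\to S$ is measurable, and each $T_i(m)$ is a finitely additive probability on $\Sigma$. For all $i\in I$ we require:

(a) $B_i^p(E):=\{m\mid T_i(m)(E)\ge p\}\in\Sigma$, for $E\in\Sigma$ and $p\in[0,1]$;

(b) $T_i(m)(E)=1$ whenever $E\in\Sigma$ contains $[T_i(m)]:=\{m'\mid T_i(m')=T_i(m)\}$.

If $\Sigma=\mathrm{Pow}(M)$, then $\underline M$ is a *$*$-type space*. An $\infty$-type space is *$\lambda$-additive*, or *two-valued*, if all the $T_i(m)$ are.

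A $*$-type space is a $\kappa$-type space for every $\kappa$. In an $\infty$-type space, $[T_i(m)]$ is an event, being the intersection of the sets $B_i^{T_i(m)(E)}(E)$ over $E\in\Sigma$.

DEFINITION 4. A *type morphism* from $\underline M$ to $\underline N$ is a measurable map $f:M\to N$ such that $\theta^N\circ f=\theta^M$ and $T_i^N(f(m))=f_*T_i^M(m)$ for all $i$ and $m$. A member of a class of type spaces is *weak-universal* in that class if every member has a type morphism into it. It is *universal* if these morphisms are unique.

Our examples are generated by simpler structures.

DEFINITION 5. A *belief system* is a pair $(X,Q)$, where $X$ is a nonempty set and $Q$ assigns to each $x\in X$ a finitely additive probability on $S\times X$. It is $\lambda$-additive, or two-valued, if all the $Q(x)$ are. Put
$$L^p(E,A):=\{x\in X\mid Q(x)(E\times A)\ge p\}.$$
The *$\kappa$-definable* sets are the members of the least $\kappa$-field on $X$ that is closed under $A\mapsto L^p(E,A)$ for all $E\in\Sigma_S$ and $p\in[0,1]$.

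Suppose that $I$ contains two different players $a$ and $b$. A belief system then gives a $*$-type space $\underline M(X)$ on $S\times X\times X$, with $\theta$ the first projection:

- $T_a(s,x,y)$ is the image of $Q(x)$ under $(s',y')\mapsto(s',x,y')$;
- $T_b(s,x,y)$ is the image of $Q(y)$ under $(s',x')\mapsto(s',x',y)$;
- $T_i(m)=\delta_m$ for all other players $i$.

Condition (b) holds for $a$ because $T_a$ is constant on $S\times\{x\}\times X$, and likewise for $b$. If the system is $\lambda$-additive or two-valued, so is $\underline M(X)$.

LEMMA 6. *Let $f$ be a type morphism from $\underline M(X)$ to a $\kappa$-type space $\underline N$. If any two distinct points of $Y\subseteq X$ are separated by a $\kappa$-definable set, then $|N|\ge|Y|$.*

PROOF. The preimages under $f$ of events of $\underline N$ form a $\kappa$-field $\mathcal A$. It contains $E\times X\times X$ for $E\in\Sigma_S$. It is closed under each $B_i^p$, because $B_i^p(f^{-1}(F))=f^{-1}(B_i^p(F))$.

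Let $\mathcal C$ be the $\kappa$-field of those $A\subseteq X$ for which both $S\times A\times X$ and $S\times X\times A$ belong to $\mathcal A$. For $A\in\mathcal C$ and $E\in\Sigma_S$, the sets
$$B_a^p(E\times X\times A)=S\times L^p(E,A)\times X,\qquad B_b^p(E\times A\times X)=S\times X\times L^p(E,A)$$
belong to $\mathcal A$. So $\mathcal C$ contains all $\kappa$-definable sets. Hence, for any fixed $s$, the map $x\mapsto f(s,x,x)$ is one-to-one on $Y$. □

**4. The universal $\lambda$-additive type space in terms of hierarchies.** In this section $\kappa=\infty$. As in [6] and [10], the universal space will consist of the descriptions of states that occur in some type space. We use transfinite hierarchies as descriptions and show that they stabilize. Stabilization arguments of this kind are familiar for terminal coalgebras; see Adámek and Koubek [1] and Worrell [16].

DEFINITION 6. By recursion on the ordinal $\alpha$, put
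$$Z_\alpha:=S\times\prod_{\beta<\alpha}\Delta^\lambda(Z_\beta)^I .$$
For a $\lambda$-additive $\infty$-type space $\underline M$, define $d_\alpha=d_\alpha^M:M\to Z_\alpha$ by
$$d_\alpha(m):=\Big(\theta(m),\ \big((d_\beta)_*T_i(m)\big)_{\beta<\alpha,\ i\in I}\Big).$$
For $\beta<\alpha$, let $r_\beta:Z_\alpha\to Z_\beta$ be the projection, so that $r_\beta\circ d_\alpha=d_\beta$.

The value $d_\alpha(m)$ depends only on $\theta(m)$ and the $T_i(m)$. So the preimage of any subset of $Z_\alpha$ is a union of events of the form $\theta^{-1}(\{\theta(m)\})\cap\bigcap_i[T_i(m)]$, and is itself an event. Thus the recursion is well defined. By induction on $\alpha$, every type morphism $f$ between such spaces $\underline M$ and $\underline N$ satisfies
$$d_\alpha^N\circ f=d_\alpha^M. \tag{1}$$

THEOREM 1. *Let $\nu\ge|S|+|I|$ be an infinite cardinal such that no cardinal in $(\nu,2^{2^\nu}]$ is $\lambda$-uniform. Then there is a $\lambda$-additive $*$-type space, with at most $2^{2^\nu}$ points, that is universal among $\lambda$-additive $\infty$-type spaces. In particular, it is universal among $\lambda$-additive $*$-type spaces.*

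PROOF. The hypothesis forces $\lambda>\aleph_0$. Put $\chi=2^{2^\nu}$. If $|Z|\le\chi$, then Lemma 1 gives
$$|\Delta^\lambda(Z)|\le\chi^\nu\cdot\mathfrak c^{\,2^\nu}=\chi.$$
Since $\chi^{|I|\cdot\nu^+}=\chi$, induction shows that $|Z_\alpha|\le\chi$ for all $\alpha\le\nu^+$. From now on, let $\alpha=\nu^+$ and $d=d_\alpha$.

We claim that $d(m)$ determines $d_*T_i(m)$. Let $m$ and $m'$ be states, possibly of different spaces, with $d(m)=d(m')$. Put $\mu=d_*T_i(m)$ and $\mu'=d_*T_i(m')$. For $\beta<\alpha$, the probabilities $(r_\beta)_*\mu$ and $(r_\beta)_*\mu'$ are the same coordinate of $d(m)$ and $d(m')$, so they are equal.

By Lemma 1, there is $A\subseteq Z_\alpha$ with $|A|\le\nu$ and $\mu(A)=\mu'(A)=1$. Any two distinct points of $A$ are separated by $r_\beta$ for all large $\beta<\alpha$. As $\alpha=\nu^+$ is regular, some $r_\beta$ is one-to-one on $A$. For $E\subseteq A$ we then have
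$$\mu(E)=((r_\beta)_*\mu)(r_\beta(E))=((r_\beta)_*\mu')(r_\beta(E))=\mu'(E).$$
This proves the claim.

Let $\Omega\subseteq Z_\alpha$ be the set of all points $d^M(m)$, where $\underline M$ is a $\lambda$-additive $\infty$-type space and $m\in M$. One-point spaces show that $\Omega\neq\varnothing$. Let $\theta^*$ be the first projection. Let $T_i^*(d(m))$ be $d_*T_i(m)$, restricted to subsets of $\Omega$. By the claim, this is a well-defined element of $\Delta^\lambda(\Omega)$. The preimage of $[T_i^*(d(m))]$ under $d$ contains $[T_i(m)]$, which gives condition (b). So we have a $\lambda$-additive $*$-type space $\underline\Omega$, and each $d^M$ is a type morphism into it.

Applying (1) to $d^M$ gives $d^\Omega(d^M(m))=d^M(m)$, so $d^\Omega$ is the identity. Applying (1) to an arbitrary type morphism $f:M\to\Omega$ now gives $f=d^\Omega\circ f=d^M$. □

REMARK 2. Suppose that $\lambda=\aleph_1$, that $S$ and $I$ are countable, and that $\mathfrak c$ is measure-free. Then all countably additive probabilities on sets of size at most $\mathfrak c$ are discrete, and $|Z_\alpha|\le\mathfrak c$ for $\alpha\le\omega$. The mass of a point $z\in Z_\omega$ is the limit of the masses of the sets $r_n^{-1}(\{r_n(z)\})$. So the proof works with $\alpha=\omega$. The universal space then has at most $\mathfrak c$ points, and they are distinguished by beliefs of finite order.

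**5. Spaces of arbitrary size.** For the rest of the paper, $|S|\ge2$ and $|I|\ge2$. Fix $s_0,s_1\in S$ and $E_1\in\Sigma_S$ with $s_1\in E_1$ and $s_0\notin E_1$.

We begin with two-valued beliefs. The use of finite sets of ordinals and of parity comes from the sober-drunk example of Heifetz and Samet [5], on which [10] is also based. Here one fine ultrafilter takes the place of the transfinite extension of measures in [10].

PROPOSITION 1. *Let $\chi$ be an infinite cardinal, with $\chi\le\kappa$ unless $\kappa=\infty$. There is a two-valued belief system on $X=\{0,1\}\times[\chi]^{<\aleph_0}$ in which the set $\{(e,x)\mid e=1\}$ and all the sets $C_\alpha=\{(e,x)\mid\alpha\in x\}$, $\alpha<\chi$, are $\kappa$-definable.*

PROOF. For $\alpha<\chi$, let
$$A_\alpha:=\{(e,y)\in X\mid e+|y\cap\alpha|\text{ is odd}\}.$$
For finite $x,t\subseteq\chi$ we can choose $g_x(t)\in X$ such that
$$g_x(t)\in A_\alpha\iff\alpha\in x,\qquad\text{for all }\alpha\in t. \tag{2}$$
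Indeed, if $t=\{\alpha_1<\dots<\alpha_n\}$ with $n\geq1$, take $e=1$ iff $\alpha_1\in x$. Let $y$ consist of those $\alpha_k$, $k<n$, for which exactly one of $\alpha_k,\alpha_{k+1}$ lies in $x$. For $t=\varnothing$ any choice will do.

Let $\mu$ be a fine two-valued probability on $[\chi]^{<\aleph_0}$, and put
$$Q(e,x):=\delta_{s_e}\otimes(g_x)_*\mu .$$
Then $\{(e,x)\mid e=1\}=L^1(E_1,X)$. By (2) and fineness, $C_\alpha=L^1(S,A_\alpha)$.

Suppose that $C_\beta$ is $\kappa$-definable for all $\beta<\alpha$. The map $(e,y)\mapsto(e,y\cap\alpha)$ has fewer than $\kappa$ fibers, and each is an intersection of fewer than $\kappa$ sets that are $\kappa$-definable. Since $A_\alpha$ is a union of these fibers, it is $\kappa$-definable, and hence so is $C_\alpha$. □

THEOREM 2. *No $\infty$-type space receives a type morphism from every two-valued $*$-type space.*

PROOF. Given an $\infty$-type space $\underline N$, apply Proposition 1 with $\kappa=\infty$ and $\chi>|N|$. The definable sets separate the points of $X$. By Lemma 6, there is no type morphism from $\underline M(X)$ to $\underline N$. □

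A countably additive probability on $[\chi]^{<\aleph_0}$ cannot be fine if $\chi$ is uncountable. We must therefore allow infinite sets $t$, and then parity no longer serves. Instead, a state will be a set $t$ with a marked subset. Its belief about nature reveals which *positions* in $t$ are marked, though not which ordinals occupy them. Its belief about the other player is that he holds a random set in which exactly the elements of $t$ are marked. This will allow us to recover $t$ one ordinal at a time.

PROPOSITION 2. *Let $\rho$ and $\chi$ be infinite cardinals with $2^{<\rho}\le|S|+\mathfrak c$, and let $\mu$ be a fine $\lambda$-additive probability on $[\chi]^{<\rho}$. Then there is a $\lambda$-additive belief system with at least $\chi$ points in which all singletons are $\infty$-definable.*

PROOF. Let
$$X:=\{(u,t)\mid u\subseteq t\in[\chi]^{<\rho}\},$$
so that $|X|\ge\chi$. Write $\mathrm{otp}(t)$ for the order type of $t$. The *pattern* $\ell(u,t)$ is the 0–1 sequence of length $\mathrm{otp}(t)<\rho$ whose entry at $\xi$ is 1 iff the $\xi$th element of $t$, counting from 0, belongs to $u$.

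There are at most $2^{<\rho}$ patterns, and there are $|S|+\mathfrak c$ finitely supported probabilities on $S$. So we can assign pairwise different finitely supported probabilities $q_\ell$ on $S$ to the patterns $\ell$. Put
$$h_t(t'):=(t\cap t',t'),\qquad Q(u,t):=q_{\ell(u,t)}\otimes(h_t)_*\mu .$$
This system is $\lambda$-additive. In the rest of the proof, "definable" means $\infty$-definable.

The set of points with a given pattern $\ell$ is definable, since it equals $\bigcap_{E\subseteq S}L^{q_\ell(E)}(E,X)$. We show by induction on $\alpha<\chi$ that
$$C_\alpha:=\{(u,t)\in X\mid\alpha\in t\}$$
is definable. Assume this for all $\beta<\alpha$. Then the fibers of the map $(u,t)\mapsto(\ell(u,t),t\cap\alpha)$ are definable. Hence so is
$$A_\alpha:=\{(u,t)\mid \ell(u,t)\text{ has an entry at }\mathrm{otp}(t\cap\alpha),\text{ and this entry is }1\},$$
which is a union of such fibers.

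If $\alpha\in t'$, then $\alpha$ occupies position $\mathrm{otp}(t'\cap\alpha)$ in $t'$. Consequently, for every $t$ and every $t'$ containing $\alpha$,
$$h_t(t')\in A_\alpha\iff\alpha\in t\cap t'\iff\alpha\in t .$$
The sets $t'$ that contain $\alpha$ have $\mu$-probability 1. So $Q(u,t)(S\times A_\alpha)$ is 1 if $\alpha\in t$ and 0 otherwise. Thus $C_\alpha=L^1(S,A_\alpha)$, which completes the induction.

Finally, a point $(u,t)$ is determined by $t$ and its pattern. So every singleton is an intersection of definable sets. □

THEOREM 3. *Suppose that there is an infinite cardinal $\rho$ with $2^{<\rho}\le|S|+\mathfrak c$ such that every regular cardinal above $\rho$ is $\lambda$-uniform. Then no $\infty$-type space receives a type morphism from every $\lambda$-additive $*$-type space.*

PROOF. Given an $\infty$-type space $\underline N$, choose an infinite $\chi>|N|$. Lemma 3 provides a fine $\lambda$-additive probability on $[\chi]^{<\rho}$. For the system of Proposition 2, Lemma 6 rules out a type morphism from $\underline M(X)$ to $\underline N$. □

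The case $\lambda=\rho=\aleph_0$ gives Theorem 4 of [10]. We now combine Theorems 1 and 3.

THEOREM 4. *Let $\sigma=|S|+\mathfrak c$ and $|I|\le\sigma$. Assume that $2^{<\sigma}=\sigma$ and that $2^\nu<\nu^{+\omega}$ for all cardinals $\nu>\sigma$, as is the case under GCH. Then, for every infinite cardinal $\lambda$, the following are equivalent:*

(a) *There is a universal space in the class of $\lambda$-additive $*$-type spaces.*

(b) *There is a weak-universal space in that class.*

(c) *Some regular cardinal above $\sigma$ is not $\lambda$-uniform.*

*The same equivalence holds with $\infty$-type spaces in place of $*$-type spaces.*

PROOF. For either class, (a) implies (b), and (b) implies (c) by Theorem 3 with $\rho=\sigma$.

Let $\nu>\sigma$ be regular and not $\lambda$-uniform. Then $\lambda>\aleph_0$. By Lemma 2 and induction on $n$, no $\nu^{+n}$ is $\lambda$-uniform. Two applications of the hypothesis give $2^{2^\nu}<\nu^{+\omega}$. So Theorem 1 yields (a) for both classes. □

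The following consequences do not use the arithmetic hypothesis of Theorem 4. Recall that a regular uncountable cardinal $\rho$ is *strongly compact* if every $\rho$-complete filter extends to a $\rho$-complete ultrafilter. Such a cardinal is strongly inaccessible.

COROLLARY 1. (a) *If $|S|+|I|+\mathfrak c$ is measure-free, then there is a universal countably additive $*$-type space. This applies if the continuum hypothesis holds and $|S|,|I|\le\mathfrak c$.*

(b) *If $\rho$ is strongly compact and $|S|\ge\rho$, then there is no weak-universal $\rho$-additive $*$-type space.*

(c) *If ZFC is consistent with a strongly compact cardinal, then it is consistent that, for all $S$ and $I$ with at least two elements each, there is no weak-universal countably additive $*$-type space.*

*Under the assumption of* (c), *the existence of a universal countably additive $*$-type space for two players and two states of nature is therefore independent of ZFC.*

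PROOF. (a) Put $\nu=|S|+|I|+\mathfrak c$. By Lemma 4, $2^{2^\nu}$ is measure-free, so Theorem 1 applies with $\lambda=\aleph_1$. Under the stated special assumptions $\nu=\aleph_1$, which is measure-free.

(b) For regular $\nu>\rho$, extend the filter generated by the final segments of $\nu$ to a $\rho$-complete ultrafilter $U_\nu$. This shows that $\nu$ is $\rho$-uniform. Since $2^{<\rho}=\rho\le|S|$, Theorem 3 applies.

(c) Let $\rho$ be strongly compact, and force with the measure algebra of $\{0,1\}^\rho$. This algebra has size $\rho$ and satisfies the countable chain condition, so cardinals and cofinalities are preserved. It adds $\rho$ reals. For each infinite $\nu<\rho$ there are only $\rho^\nu=\rho$ nice names for subsets of $\nu$. Hence $\mathfrak c=2^{<\rho}=\rho$ in the extension.

For regular $\nu>\rho$, apply Lemma 5 to $U_\nu$. The resulting probability gives measure 1 to each final segment of $\nu$, so it is uniform. Thus Theorem 3 applies in the extension, with $\lambda=\aleph_1$, to every $S$ and $I$.

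The last assertion follows from (a), (c) and the consistency of the continuum hypothesis. □

By (a), nonexistence for countably additive beliefs implies that some cardinal is not measure-free, that is, that a real-valued measurable cardinal exists. So some large cardinal assumption is necessary in (c). We do not claim that strong compactness is the optimal one.

**6. The cardinality of the universal $\kappa$-type space.** We return to finitely additive beliefs. In this section $\kappa$ is an infinite regular cardinal, and
$$\tau:=\mathfrak c+2^{<\kappa}.$$

THEOREM 5. *Every weak-universal $\kappa$-type space has at least $2^\tau$ points. If $|\Sigma_S|\le\tau$ and $|I|\le\tau$, then the universal $\kappa$-type space has exactly $2^\tau$ points.*

For finite $S$ and $I$, the universal spaces for fields and for $\sigma$-fields thus both have $2^{\mathfrak c}$ points. The countably additive space of [12] has only $\mathfrak c$.

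Call a family $(x_k)_{k\in K}$ of points of a belief system *discrete* if there are $\kappa$-definable sets $D_k$ such that $x_j\in D_k$ iff $j=k$. The next lemma adapts the classical way of counting ultrafilters through independent sets ([7], Chapter 7).

LEMMA 7. *Suppose that some belief system has a discrete family indexed by $K$. Then some belief system has points $y_A$, for $\varnothing\ne A\subseteq K$, and $\kappa$-definable sets $H_k$, for $k\in K$, such that $y_A\in H_k$ iff $k\in A$.*

PROOF. Let $(X,Q)$, $(x_k)$ and $(D_k)$ be given. Form $X'$ by adding to $X$ new points $z_F$, for nonempty finite $F\subseteq K$, and new points $y_A$, for nonempty $A\subseteq K$. Let $\mu$ be a fine two-valued probability on $[K]^{<\aleph_0}$, and choose $k_A\in A$ for each $A$. Keep the beliefs at the points of $X$, and put
$$Q(z_F):=\delta_{s_0}\otimes\frac1{|F|}\sum_{k\in F}\delta_{x_k},\qquad Q(y_A):=\delta_{s_0}\otimes(g_A)_*\mu,$$
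where $g_A(t):=z_{(t\cap A)\cup\{k_A\}}$.

The traces on $X$ of the $\kappa$-definable subsets of $X'$ form a $\kappa$-field that is closed under the operators $L^p$ of the original system. So there are $\kappa$-definable sets $D_k'\subseteq X'$ with $D'_k\cap X=D_k$. In $X'$, put
$$G_k:=X'\setminus L^1(S,X'\setminus D_k'),\qquad H_k:=L^1(S,G_k).$$
Then $z_F\in G_k$ iff $k\in F$. If $k\in A$, then $g_A(t)\in G_k$ for every $t$ that contains $k$, so $y_A\in H_k$. If $k\notin A$, then no $g_A(t)$ lies in $G_k$, so $y_A\notin H_k$. □

PROOF OF THEOREM 5. We first find a discrete family of size $\tau$.

*Case $\kappa=\aleph_0$.* Here $\tau=\mathfrak c$. Let $X=[0,1]$ and
$$Q(p):=(p\,\delta_{s_1}+(1-p)\,\delta_{s_0})\otimes\delta_p.$$
Each singleton $\{p\}=L^p(E_1,X)\cap L^{1-p}(S\setminus E_1,X)$ is $\kappa$-definable, so the points of $X$ form a discrete family.

*Case $\kappa>\aleph_0$.* Here $\tau=2^{<\kappa}$. In Proposition 1 with $\chi=\kappa$, the points $(0,\{\alpha\})$ form a discrete family of size $\kappa$, as witnessed by the sets $C_\alpha$. Reindex this family by $K=\kappa\times\{0,1\}$ and apply Lemma 7. For $\eta<\kappa$ and $B\subseteq\eta$, put
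$$A(\eta,B):=(B\times\{0\})\cup\{(\eta,1)\},$$
$$D_{\eta,B}:=H_{(\eta,1)}\cap\bigcap_{\xi\in B}H_{(\xi,0)}\cap\bigcap_{\xi\in\eta\setminus B}(X'\setminus H_{(\xi,0)}).$$
Each $D_{\eta,B}$ is $\kappa$-definable, and $y_{A(\eta',B')}\in D_{\eta,B}$ iff $(\eta',B')=(\eta,B)$. There are $2^{<\kappa}$ such pairs, as required.

In either case, apply Lemma 7 to the discrete family of size $\tau$. We obtain $2^\tau$ points, any two of which are separated by a $\kappa$-definable set. Lemma 6 gives the lower bound.

For the upper bound, recall from [10], Definitions 10, 12 and 13 and Theorem 1, that the points of the universal $\kappa$-type space are certain sets of *$\kappa$-expressions*. These expressions are generated from the members of $\Sigma_S$ by negation, by the symbols $B_i^p$ with $i\in I$ and $p\in[0,1]$, and by conjunctions of fewer than $\kappa$ expressions. Since $\kappa$ is regular, they are generated in $\kappa$ stages, and $\tau^{<\kappa}=\tau$. As $\kappa$, $\mathfrak c$, $|\Sigma_S|$ and $|I|$ are all at most $\tau$, there are at most $\tau$ expressions. So there are at most $2^\tau$ points. □

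## APPENDIX

PROOF OF LEMMA 1. By countable additivity, among the subsets of $Z$ of size at most $\nu$ there is one of greatest probability, say $A$. Suppose that $\mu(A)<1$. Among the subsets of $Z\setminus A$ of positive probability, choose $B$ of least cardinality. Then $|B|>\nu$ by the choice of $A$. The conditional probability $\mu(\,\cdot\mid B)$ shows that $|B|$ is $\lambda$-uniform, contrary to the hypothesis. □

PROOF OF LEMMA 2. Let $\mu\in\Delta^\lambda(\nu^+)$ be uniform. Following Ulam [14], choose injections $g_\beta:\beta\to\nu$ for $\beta<\nu^+$, and put
$$A_{\alpha,\xi}:=\{\beta\mid\alpha<\beta<\nu^+,\ g_\beta(\alpha)<\xi\},\qquad\alpha<\nu^+,\ \xi<\nu .$$

*Case 1. For some $\alpha$, all the sets $A_{\alpha,\xi}$ are null.* The map $\beta\mapsto g_\beta(\alpha)$ is defined almost everywhere. Its values, regarded as sets of ordinals, belong to $[\nu]^{<\nu}$. For $\beta>\alpha$ we have $\xi\in g_\beta(\alpha)$ iff $\beta\notin A_{\alpha,\xi+1}$. So the image of $\mu$ under this map is fine.

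*Case 2. For every $\alpha$, some $A_{\alpha,\xi}$ has positive probability.* Then there are a single $\xi<\nu$ and an unbounded set $J\subseteq\nu^+$ such that $\mu(A_{\alpha,\xi})>0$ for all $\alpha\in J$. For each $\eta<\nu^+$, choose a countable set $J_\eta\subseteq J\setminus\eta$ for which
$$B_\eta:=\bigcup_{\alpha\in J_\eta}A_{\alpha,\xi}$$
has the greatest possible probability. The numbers $\mu(B_\eta)$ are positive and nonincreasing in $\eta$. Since $\nu^+$ has uncountable cofinality, they are constant from some $\eta^*$ on.

Put $B=B_{\eta^*}$. For $\eta\ge\eta^*$, maximality gives $\mu(B\cup B_\eta)=\mu(B)=\mu(B_\eta)$. Hence
$$\mu(B_\eta\mid B)=1. \tag{3}$$
Choose recursively ordinals $\eta(\zeta)\ge\eta^*$, for $\zeta<\nu$, so that the sets $J_{\eta(\zeta)}$ are pairwise disjoint. This is possible because a union of at most $\nu$ countable sets is bounded in $\nu^+$. Define
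$$t(\beta):=\{\zeta<\nu\mid\beta\in B_{\eta(\zeta)}\}.$$
For each $\zeta\in t(\beta)$ there is an $\alpha\in J_{\eta(\zeta)}$ with $\alpha<\beta$ and $g_\beta(\alpha)<\xi$. These ordinals $\alpha$ are distinct and $g_\beta$ is one-to-one, so $|t(\beta)|\le|\xi|<\nu$. By (3), the image of $\mu(\,\cdot\mid B)$ under $t$ is a fine probability on $[\nu]^{<\nu}$.

In both cases the probability obtained is $\lambda$-additive, by Remark 1. If $\nu$ is regular, take its image under the map $\sup:[\nu]^{<\nu}\to\nu$. This image vanishes on bounded sets, and hence is uniform. □

PROOF OF LEMMA 3. For $\lambda=\aleph_0$, use a fine two-valued probability on $[W]^{<\aleph_0}$. For $\lambda>\aleph_0$, we argue by induction on $\nu=|W|$. If $\nu<\rho$, take $\delta_W$.

Otherwise $\nu^+$ is $\lambda$-uniform, and Lemma 2 gives a fine $\lambda$-additive probability $\mu$ on $[W]^{<\nu}$. For each $t\in[W]^{<\nu}$, the induction hypothesis gives a fine $\lambda$-additive probability $\pi_t$ on $[t]^{<\rho}$, which we regard as a probability on $[W]^{<\rho}$. The mixture $\pi=\int\pi_t\,d\mu(t)$ is $\lambda$-additive by Remark 1. For every $w\in W$,
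$$\pi(\{u\mid w\in u\})\ge\mu(\{t\mid w\in t\})=1 .$$
So $\pi$ is fine. □

## REFERENCES

[1] ADÁMEK, J. and KOUBEK, V. (1995). On the greatest fixed point of a set functor. *Theoret. Comput. Sci.* **150** 57–75.

[2] FREMLIN, D. H. (2008). *Measure Theory* **5**. *Set-Theoretic Measure Theory*. Torres Fremlin, Colchester.

[3] FUKUDA, S. (2024). The existence of universal qualitative belief spaces. *J. Econom. Theory* **216** 105784.

[4] HARSANYI, J. C. (1967/68). Games with incomplete information played by "Bayesian" players, I–III. *Management Sci.* **14** 159–182, 320–334, 486–502.

[5] HEIFETZ, A. and SAMET, D. (1998). Knowledge spaces with arbitrarily high rank. *Games Econom. Behav.* **22** 260–273.

[6] HEIFETZ, A. and SAMET, D. (1998). Topology-free typology of beliefs. *J. Econom. Theory* **82** 324–341.

[7] JECH, T. (2003). *Set Theory*, 3rd ed. Springer, Berlin.

[8] KETONEN, J. (1972). Strong compactness and other cardinal sins. *Ann. Math. Logic* **5** 47–76.

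[9] KUNEN, K. and PRIKRY, K. (1971). On descendingly incomplete ultrafilters. *J. Symbolic Logic* **36** 650–652.

[10] MEIER, M. (2006). Finitely additive beliefs and universal type spaces. *Ann. Probab.* **34** 386–422.

[11] MEIER, M. (2008). Universal knowledge–belief structures. *Games Econom. Behav.* **62** 53–66.

[12] MERTENS, J.-F. and ZAMIR, S. (1985). Formulation of Bayesian analysis for games with incomplete information. *Internat. J. Game Theory* **14** 1–29.

[13] SOLOVAY, R. M. (1971). Real-valued measurable cardinals. In *Axiomatic Set Theory. Proc. Sympos. Pure Math.* **13**, Part I, 397–428. Amer. Math. Soc., Providence, RI.

[14] ULAM, S. (1930). Zur Masstheorie in der allgemeinen Mengenlehre. *Fund. Math.* **16** 140–150.

[15] USUBA, T. (2020). A note on $\delta$-strongly compact cardinals. arXiv:2001.02124.

[16] WORRELL, J. (2005). On the final sequence of a finitary set functor. *Theoret. Comput. Sci.* **338** 184–199.
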